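# An Upper Bound of Order $N^{1/3}$ on Overlap Barriers in the Sherrington-Kirkpatrick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free-energy barriers in the overlap distribution of the Sherrington-Kirkpatrick model are studied by rigorous methods, in zero field and at any temperature below $T_c$. We prove that, for all but a stretched-exponentially small fraction of samples, every overlap value in the support of the Parisi measure has Gibbs probability at least $\exp(-CN^{1/3})$. On this range of overlaps the barrier exponent therefore satisfies $\alpha\le1/3$. The barrier fluctuates between samples by at most $N^{7/30}$, up to a logarithm, so that $\alpha=1/3$ and a lack of self-averaging cannot both hold there.

---

The height of the barriers between the valleys of the Sherrington-Kirkpatrick (SK) model [1] is a long-standing question of spin-glass theory. Analytical arguments [2] and simulations [3] suggest a growth like $N^\alpha$ with $\alpha=1/3$. Bittner and Janke [4] measured the barriers in the overlap distribution with the method of ref. [5], for up to 1024 spins. Their data agreed with $\alpha=1/3$ and indicated a non-self-averaging barrier with a Fréchet law.

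Rigorous results are far from this scale. Exponentially rare overlaps are known to slow down the dynamics [6], and at low temperature the SK model mixes exponentially slowly from the worst starting point [7]. From typical starting points the logarithm of the mixing time is known only to lie between $N^{1/10000}$ and $N^{1-1/40000000}$ [8]. Lopatto [9] proved that the Parisi measure is supported on an interval. This bounds the overlap barriers inside that interval by $o(N)$, and we know of no better published estimate. The aim of this letter is to replace $o(N)$ by $O(N^{1/3})$.

The closest earlier work is that of Aronow and Lopatto [10], who showed that the free energy of one replica lies within $O(N^{1/3})$ of its Parisi value. We borrow from them the minimization along Guerra's interpolation [11], the Brascamp-Lieb inequality with a pinned configuration, the one-sided averaging over levels, and the use of Chen's convexity theorem. Extensions of their method appear in refs. [12,13]. Two replicas at a prescribed overlap form a vector spin system [14], which needs two new arguments. Lemma 2 controls a minimizer consisting of two interlaced order parameters. Lemma 5 controls the antisymmetric part of the overlap matrix, which the pinned inequality does not reach.

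We fix $\beta>1$ and take
$$H(\sigma)=\frac1{\sqrt{2N}}\sum_{i,j=1}^N g_{ij}\sigma_i\sigma_j ,$$
with independent standard Gaussian $g_{ij}$. Up to its sign and a term independent of $\sigma\in\{\pm1\}^N$, this is the SK Hamiltonian. The overlap distribution of a sample is
$$P_{\mathcal J}(q)=\frac{Z_q}{Z^2},\qquad Z=\sum_\sigma e^{\beta H(\sigma)},\qquad Z_q=\sum_{\sigma\cdot\tau=Nq}e^{\beta H(\sigma)+\beta H(\tau)} .$$
It is even in $q$. Throughout, $N$ is large. The constants $C,\gamma,\kappa>0$, and those implicit in $\lesssim$, depend only on $\beta$.

For nondecreasing $m:[0,1]\to[0,1]$ the Parisi functional is
$$\mathcal P(m)=\Phi(0,0)-\frac{\beta^2}2\int_0^1 r\,m(r)\,dr,$$
where $\Phi_r+\frac{\beta^2}2(\Phi_{yy}+m\Phi_y^2)=0$ and $\Phi(1,y)=\ln2\cosh y$. It is convex and continuous in $L^1$, with a unique minimizer $m_*$ [15]. Its minimum $p_*$ is the limit of $N^{-1}\mathbb E\ln Z$ [11,16]. We use four further published results.

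- **(P1)** The support of $dm_*$ is an interval $[0,q_*]$ with $0<q_*<1$ [9].
- **(P2)** One has $m_*(r)\ge\kappa r$ on $[0,1]$. For small $\theta>0$, $\min_{m\ge\theta}\mathcal P(m)\le p_*+C\theta^5$ ([10], sect. 7; also [17]).
- **(P3)** For $0<\theta\le1/2$, $\theta^{-1}\ln\mathbb EZ^\theta\le N\min_{m\ge\theta}\mathcal P(m)$ ([10], Theorem 1.1).
- **(P4)** The disorder-averaged law of $|q|$ converges weakly to $dm_*$ [18].

Let $I_N$ be the set of possible overlaps in $[-q_*,q_*]$. The Markov chain of refs. [4,5] jumps from $q$ to $q'=q\pm2/N$ with probability $\frac12\min\{1,P_{\mathcal J}(q')/P_{\mathcal J}(q)\}$. We restrict it to $I_N$ by rejecting moves that leave this set. With $\lambda_1$ its second largest eigenvalue, the barrier is
$$F_B=\ln\frac1{N(1-\lambda_1)} .$$

**Theorem 1.** *Let $D=\max_{q\in I_N}[-\ln P_{\mathcal J}(q)]$. For all $z\ge C$,*
$$\mathbb P\big(D\ge zN^{1/3}\big)\le\exp\big(-\gamma zN^{1/5}\big).$$
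*Moreover $F_B\le D+C\ln N$, so that $\mathbb EF_B\le CN^{1/3}$. In the unrestricted chain, the mean passage time between any two points of $I_N$ is at most $2Ne^{D}$.*

Put $s=N^{-2/15}$, so that $Ns^5=N^{1/3}$, and let $\Psi_q(\lambda)=\lambda^{-1}\ln\mathbb EZ_q^\lambda$. Most of the work goes into the following estimate.

**Proposition.** *Uniformly in $q\in I_N$, $\ \Psi_q(s)\ge2Np_*-CN^{1/3}$.*

We now describe the interpolation that proves it. Fix $q\ge0$ in $I_N$, and encode a pair with $\sigma\cdot\tau=Nq$ as
$$\omega=(\omega^1,\omega^2)=\Big(\frac{\sigma+\tau}{\sqrt2},\frac{\sigma-\tau}{\sqrt2}\Big).$$
Let $\Omega$ be the set of these vectors. On $\Omega$ we have $\omega^1\cdot\omega^2=0$ and $|\omega^a|^2=N\rho_a$, with $\rho_1=1+q$ and $\rho_2=1-q$. Also $H(\sigma)+H(\tau)=H(\omega^1)+H(\omega^2)$. This energy has covariance $\frac N2|R|^2$, where $R_{ab}=\omega^a\cdot\omega'^b/N$. All matrix norms are Hilbert-Schmidt norms unless marked otherwise. For $0\le c\le\beta^2$ and $y=(y^1,y^2)\in\mathbb R^{2N}$, set
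$$X(g,y)=\ln\sum_{\omega\in\Omega}\exp\Big[\sqrt{\beta^2-c}\,\big(H(\omega^1)+H(\omega^2)\big)+y\cdot\omega\Big].$$

A *scheme* $\mathbf m$ is a pair of step functions $m_a:[0,\rho_a]\to[s,1]$, not necessarily monotone. Cut $[0,\rho_a]$ into pieces on which $m_a$ is constant. A piece of length $w$ with $m_a=x$ adds to the field $y^a$ an independent centred Gaussian vector of variance $cw$ per coordinate, and we call $x$ its exponent. The couplings $g$ form one more piece, with exponent $s$.

Starting from $X$, integrate out the pieces by $f\mapsto x^{-1}\ln\mathbb Ee^{xf}$, largest exponent first. We call the intermediate functions continuations, and the final number $F_c(\mathbf m)$. Define
$$G_c(\mathbf m)=F_c(\mathbf m)-\frac{cN}2\sum_{a}\int_0^{\rho_a}r\,m_a(r)\,dr .$$
Then $G_0(\mathbf m)=\Psi_q(s)$ for every scheme. Three elementary facts will be needed.

(a) By Minkowski's integral inequality, no other order of integration gives a larger value. In any fixed order the value increases with each exponent.

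(b) In any fixed order the value is jointly convex in the variables $b=\sqrt{cw}$ and $k=cwx$ of all the field pieces. Indeed, with $B$ a Brownian motion, one integration has the control representation used in ref. [15],
$$\frac1x\ln\mathbb Ee^{xf(bB_1)}=\sup_u\mathbb E\Big[f\Big(bB_1+k\int_0^1u\Big)-\frac k2\int_0^1|u|^2\Big].$$
Iterating gives a supremum of convex functions, since $X$ is convex.

(c) An additional piece of variance $v$ and exponent at most one raises $F_c$ by at most $vN$. At exponent one the increase is exactly $vN\rho_a/2$, and (a) covers the rest.

Consider a nondecreasing scheme with values among $s=x_0<\dots<x_n=1$. The pieces with exponent $x_l$ form *level* $l$, and their order within the level is immaterial. Let $q_a(x)$ be the length of $\{m_a\le x\}$. Put $Q_x=\mathrm{diag}(q_1(x),q_2(x))$ and $p(x)=q_1(x)+q_2(x)$.

The *planted law* generates the pieces as Brownian motions in order of increasing exponent. Each has a drift equal to its variance rate times its exponent times the gradient of the current continuation. At the end, $\omega$ is drawn from the Gibbs weights in $X$. Let $\mathcal F_x$ be generated by the levels with exponent at most $x$, and let $X_x$ be the corresponding continuation.

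At any moment, let $M$ and $W$ be the conditional mean and covariance of $\omega$, and let $K$ be the Hessian in $y$ of the continuation. We recall the standard calculus of this law ([10]; [12], sect. 2), which holds for any finite set of configurations. The martingale $M$ is the gradient in $y$ of the continuation. While a piece of field $a$ runs, $dM=\sqrt c\,K\,dB$, with $B$ a Brownian motion in the coordinates of that field. Moreover
$$K=\mathbb E\Big[W_{\rm end}+\int_{\rm future}x\,d\langle M\rangle\,\Big|\,{\rm past}\Big],\qquad\text{so that}\qquad xW_x\preceq K_x\preceq W_x .\tag{1}$$

Let $R_x$ be the overlap matrix of two copies that are independent given $\mathcal F_x$, and let $S_a(x)=\mathbb E|M^a_x|^2/N$. Gaussian differentiation gives Guerra's formulae
$$\partial_cG_c=\frac N4\int_s^1\mathbb E|R_x-Q_x|^2\,dx,\tag{2}$$
$$\frac{\partial G_c}{\partial q_a(x_l)}=\frac{cN}2(x_{l+1}-x_l)\big[q_a(x_l)-S_a(x_l)\big]\qquad(l<n).\tag{3}$$
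The diagonal terms cancel in (2) because the self-overlap matrix is constant on $\Omega$.

Take the grid $x_l=s+l\Delta$, with $\Delta=(1-s)/n\le1/N$ sufficiently small in terms of $N$ and $\beta$. Let $U(c)$ be the minimum of $G_c$ over nondecreasing schemes with values in this grid. Then $U$ is Lipschitz and nondecreasing, and $U(0)=\Psi_q(s)$. For almost every $c$, $U'(c)$ is given by (2) at a minimizer.

Rearranging $m_a$ increasingly does not increase $G_c$. Rounding it down to the grid increases $G_c$ by at most $CN\Delta$. Hence every scheme satisfies
$$G_c(\mathbf m)\ge U(c)-C.\tag{4}$$

**Lemma 1.** *We have $U(\beta^2)\ge2Np_*-s^{-1}\ln(N+1)$. There is a scheme $\tilde{\mathbf m}$ with $\tilde m_a(r)\ge\kappa r$ and $G_c(\tilde{\mathbf m})\le2Np_*+CN^{1/3}$ for all $c$.*

*Proof.* Let $\mathbf m$ be a nondecreasing scheme and $c=\beta^2$. Drop the constraint and add $\lambda\,\sigma\cdot\tau$ to the energy. The sites decouple, and $G$ becomes $N\varphi(\lambda)$ for a smooth convex function $\varphi$ with asymptotic slopes $\pm1$. Choose $\lambda$ with $\varphi'(\lambda)=q$.

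Under the planted law of the decoupled system, the products $\sigma_i\tau_i$ are independent with mean $q$. Thus $\Omega$ corresponds to the mode of a binomial law and has probability at least $1/(N+1)$. Restricting the sum to $\Omega$ lowers each continuation by at most $-s^{-1}\ln\mathbb P(\Omega\,|\,{\rm past})$. This follows by backward induction from Jensen's inequality, since all exponents are at least $s$. Therefore
$$G_{\beta^2}(\mathbf m)\ge N[\varphi(\lambda)-\lambda q]-s^{-1}\ln(N+1).$$

Now use the same $\mathbf m$, $s$ and $\lambda$ for a system of $N'$ spins, with $N'$ a multiple of $N$. Jensen's inequality and (2) give $\mathbb E\ln Z_q\le N'[\varphi(\lambda)-\lambda q]$. For the first claim it remains to show that $\liminf_{N'}\mathbb E\ln Z_q/N'\ge2p_*$.

Fix $\eta>0$. By (P1), (P4) and symmetry, the window $|q'-q|<\eta$ has averaged probability bounded away from zero. Gaussian concentration then shows that the logarithm of $\sum_{|q'-q|<\eta}Z_{q'}$ has mean at least $2N'p_*-o(N')$. Flipping at most $\eta N'/2$ spins of $\tau$ maps the window into $\Omega$. This map changes the energy by at most $C\sqrt{\eta N'}\,\|g\|_{\rm op}$, and its fibres have size $e^{o_\eta(1)N'}$. Letting $\eta\to0$ proves the claim.

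For the second claim, average $m_*$ with the minimizer in (P2) for $\theta=4s$, and approximate the result from above by a step function $\tilde m$. After decreasing $\kappa$, we have $\tilde m\ge2s$, $\tilde m(r)\ge4\kappa r$ and $\mathcal P(\tilde m)\le p_*+Cs^5$. Set
$$\tilde m_1(r)=\begin{cases}\frac12\tilde m(r/2),&r\le2q,\\ \tilde m(r-q),&r>2q,\end{cases}\qquad\qquad\tilde m_2(r)=\tilde m(r+q).$$
In this scheme $\sigma$ and $\tau$ feel a common field up to Parisi time $q$, with halved exponents, and independent fields afterwards. Without the constraint, $G_{\beta^2}(\tilde{\mathbf m})$ is therefore exactly $2N\mathcal P(\tilde m)$. The constraint only lowers this value, and $G_c\le G_{\beta^2}$ by (2). ∎

From now on $0<c<\beta^2$, and $\mathbf m$ is a minimizer for $U(c)$. We write
$$\varepsilon=\frac1{cN},\qquad Y=1+N^{-1/3}\big(2Np_*-\Psi_q(s)\big)_+ .$$
The Proposition states that $Y\le C$. We first show that small exponents carry only small overlaps.

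**Lemma 2.** *For $s\le x<1$ we have $p(x)\le Ax$, where $A=C(Y/c)^{1/5}\ge1$.*

*Proof.* We may assume $\kappa\le1$. Fix $a$, put $r=q_a(x)$, and suppose that $r\ge16x/\kappa$. Note that $m_a\le x$ on $[0,r)$. On $[0,\rho_a]$ define the time change
$$\psi(t)=t-\delta\,\big(\min\{t,r-t\}\big)_+,\qquad\delta=\kappa r^2/256 .$$
For the other field let $\psi(t)=t$. Match time $t$ of $\mathbf m$ with time $\psi(t)$ of $\tilde{\mathbf m}$, so that a piece of length $w$ is matched with one of length $w\psi'$.

Write $\nu=\psi'\cdot(\tilde m_a\circ\psi)$. Define a scheme $\bar{\mathbf m}$ by assigning to each matched pair the length $w(1+\psi')/2$ and the exponent $(m_a+\nu)/(1+\psi')$. Its variable $k$ is the average of the two matched ones. Its variance exceeds the square of the average of the two $b$'s by $cw(1-\sqrt{\psi'})^2/4$. This excess is at most $cw\delta^2/4$, and it vanishes outside $[0,r]$.

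Remove the excess by (c), and raise the exponents to restore $k$. Then apply (b) and (a) in the order of integration of $\bar{\mathbf m}$. The result is
$$F_c(\bar{\mathbf m})\le\tfrac12F_c(\mathbf m)+\tfrac12F_c(\tilde{\mathbf m})+\tfrac14cN\delta^2r .$$
For $\bar{\mathbf m}$, the integral in the definition of $G_c$ is $\frac14\int(t+\psi)(m_a+\nu)\,dt$. It exceeds the average of the integrals for $\mathbf m$ and $\tilde{\mathbf m}$ by
$$\frac14\int_0^r(t-\psi)(\nu-m_a)\,dt\ \ge\ \frac\delta4\Big(\frac{\kappa r^3}{32}-\frac{xr^2}4\Big)\ \ge\ \frac{\delta\kappa r^3}{256},$$
where we used $\nu(t)\ge\kappa t/4$. Applying (4) to $\bar{\mathbf m}$ gives
$$\frac{cN\delta\kappa r^3}{1024}\le\tfrac12\big[G_c(\tilde{\mathbf m})-U(c)\big]+C\lesssim YN^{1/3}.$$
The last step uses Lemma 1 and $U(c)\ge\Psi_q(s)$. Hence $r\lesssim(Y/c)^{1/5}s\le(Y/c)^{1/5}x$. ∎

**Lemma 3.** *The minimizer has the following properties for $s\le x<1$.*

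*(i) $S_a(x)=q_a(x)$.*

*(ii) $\mathbb E|K_x|^2\le8\varepsilon N^2$, and hence $\mathbb E|W_x|^2\le8\varepsilon N^2/x^2$.*

*(iii) Suppose that both fields have length greater than $w$ in a level $j<n$. Let $\mathcal G$ be generated by all levels up to $j$, except for the last $w/2$ of each field. Then $\mathbb E\big|M_{x_j}-\mathbb E[\omega|\mathcal G]\big|^2\le4Nw$.*

*Proof.* (i) Consider a maximal run of levels on which $q_a$ is constant. The function $S_a$ is nondecreasing and $0\le S_a<\rho_a$. Lowering $q_a$ at the bottom of the run, when it is positive, gives $q_a\le S_a$ there by (3). In particular $q_a<\rho_a$. Raising $q_a$ at the top gives $q_a\ge S_a$ there. So equality holds throughout the run.

For the other two parts we note a perturbation bound. Moving a length $\eta$ of field across the boundary between two adjacent levels changes its exponent by $\Delta$. The continuations have gradients and Hessians bounded in terms of $N$ and $\beta$. Gronwall's lemma, applied to their backward equations and then to the planted diffusion, shows that the gradients and the paths change by $O_N(\Delta\eta)$. Up to this error, the new value of $S_a$ can be evaluated in the original planted law, at the displaced moment.

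(ii) Raise $q_a$ by $\eta$ at the top level $l$ of a run. Then $S_a(x_l)$ increases by
$$\eta\big[c\,\mathbb E|K^{aa}_{x_l}|^2/N+O_N(\Delta)\big]+o(\eta).$$
By (3) and minimality the bracket is at most one, so $\mathbb E|K^{aa}_{x_l}|^2\le2N/c$. Along the run $M^a$ is constant, by (i). By (1), $K^{aa}$ is then a martingale there, and the bound extends to the whole run. Finally $|K|\le|K^{11}|+|K^{22}|$, since $K\succeq0$.

(iii) Lower both $q_a(x_j)$ by $\theta w$, and integrate (3) over $0\le\theta\le1$. Let $\mathcal G_\theta$ omit the last $\theta w$ of each field. Minimality gives
$$\frac1N\int_0^1\mathbb E\big|M_{x_j}-\mathbb E[\omega|\mathcal G_\theta]\big|^2d\theta\le w+O_N(\Delta w)\le2w .$$
The integrand increases with $\theta$, which gives the claim at $\theta=1/2$. ∎

We turn to the fluctuations of the overlap matrix. For $e\in\{(1,0),(0,1),(1,1)/\sqrt2\}$ write $\omega^e=e_1\omega^1+e_2\omega^2$, and similarly for $M$ and for the blocks of $W$ and $K$. Following ref. [10], define
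$$L^e_x=\frac1N\Big(\omega^e\cdot M_x^e-\frac12|M^e_x|^2\Big),\qquad V_x=\sum_e\operatorname{Var}L_x^e .$$
The exchange of $\sigma$ and $\tau$ shows that $\mathbb E\,M^1_x\cdot M^2_x=0$. Thus $\mathbb EL^e_x=\frac12(e_1^2q_1(x)+e_2^2q_2(x))$.

Let $\mathcal G\subset\mathcal F_x$ be the past at any earlier moment, or the trivial σ-field. Put $\zeta=M^e_x-\mathbb E[M^e_x|\mathcal G]$ and $d=\mathbb E|\zeta|^2/N$. For either direction $e'$ we claim
$$\frac1{N^2}\,\mathbb E\,\zeta^{T}W_x^{e'e'}\zeta\ \lesssim\ \frac{\sqrt\varepsilon}x\Big(\sqrt{Axd}+\sqrt{V_x}\Big).\tag{5}$$
To see this, let $f$ be $|M^e_x|^2/N$ minus its mean. Then $\mathbb Ef^2\le4V_x$, because $\mathbb E[L^e_x|\mathcal F_x]=|M_x^e|^2/2N$. We have
$$|\zeta|^2\le4Np(x)+2N\big(|f|+\mathbb E[\,|f|\,|\,\mathcal G]\big).$$
Multiplying by $|\zeta|^2$ and using Cauchy-Schwarz gives $\mathbb E|\zeta|^4\lesssim N^2(p(x)d+V_x)$. Now (5) follows from Lemmas 2 and 3(ii).

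**Lemma 4.** $\displaystyle\int_s^1V_x\,dx\lesssim(A\varepsilon)^{2/3}+\varepsilon s^{-1}\ln N$.

*Proof.* Let $\xi$ collect the standard Gaussian increments of all the pieces. Given $\omega$, the planted density of $\xi$ is proportional to
$$\exp\Big[-\tfrac12|\xi|^2+\ell_\omega(\xi)-\int_s^1X_x\,dx\Big],$$
with $\ell_\omega$ linear. Its potential has Hessian $T=I+\int_s^1T_x\,dx$, where $T_x=\nabla_\xi^2X_x\succeq0$.

At fixed $\omega$ we have $N\nabla_\xi L_x^e=(\nabla_\xi M^e_x)(\omega^e-M^e_x)$. Since $X_x$ is jointly convex in $(\xi,y)$, every vector $v$ satisfies
$$(v\cdot\nabla_\xi L_x^e)^2\le(v^TT_xv)\,J_x,\qquad J_x=N^{-2}(\omega^e-M_x^e)^TK_x^{ee}(\omega^e-M^e_x).$$
For an interval $I\subset[s,1)$, Cauchy-Schwarz in $x$ therefore bounds the squared $T^{-1}$-norm of $\nabla_\xi\int_IL^e_x\,dx$ by $\int_IJ_x\,dx$. The Brascamp-Lieb inequality [19] bounds the conditional variance of $\int_IL^e_x\,dx$ by the conditional mean of $\int_IJ_x\,dx$.

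Permutations of the sites and simultaneous flips of $\sigma_i$ and $\tau_i$ act transitively on $\Omega$. They preserve the planted law and $L^e_x$, so the conditional mean of $L_x^e$ does not depend on $\omega$. Also $\mathbb EJ_x\le8\varepsilon/x$ by Lemma 3(ii). Hence
$$\operatorname{Var}\int_IL_x^e\,dx\le\int_I\frac{8\varepsilon}x\,dx .\tag{6}$$

For $x<x'$ and $\zeta=M^e_{x'}-M^e_x$,
$$L^e_{x'}-L^e_x=\frac{(\omega^e-M^e_{x'})\cdot\zeta}N+\frac{|\zeta|^2}{2N}.$$
The last term is nonnegative, and the second moment of the first is controlled by (5). Up to averages of such first terms, $L^e_x$ thus lies between the averages of $L^e$ over $[x-h,x]$ and over $[x,x+h]$.

Take $h\le h_0(x)=\frac12\min\{x-s,1-x\}$, and put $\pi_h=p(x+h)-p(x-h)$. The means of the two averages differ from $\mathbb EL_x^e$ by at most $\pi_h/2$. Let $\mathcal M$ be the Hardy-Littlewood maximal function of $\sqrt V\,1_{[s,1)}$. From (5) and (6), for almost every $x$,
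$$V_x\lesssim\frac\varepsilon{xh}+\pi_h^2+\sqrt{\frac{A\varepsilon\pi_h}x}+\frac{\sqrt\varepsilon}x\mathcal M(x).$$
By Young's inequality the third term is at most $\pi_h^2+(A\varepsilon/x)^{2/3}$. Put $\mu(x)=\sup_{h\le h_0}\pi_h/h$, and choose $h=\min\{h_0,(\varepsilon/x\mu^2)^{1/3}\}$. This gives
$$V_x\lesssim\frac\varepsilon{xh_0}+\Big(\frac{\varepsilon\mu}x\Big)^{2/3}+\Big(\frac{A\varepsilon}x\Big)^{2/3}+\frac{\sqrt\varepsilon}x\mathcal M(x).$$

We now integrate over $x$. Where $h_0<1/N$ we use $V_x\lesssim1$ instead, which contributes $O(1/N)\lesssim\varepsilon$. Elsewhere the first term contributes $O(\varepsilon s^{-1}\ln N)$. The third contributes $O((A\varepsilon)^{2/3})$.

For $x$ in a dyadic interval $[b,2b]$, the windows lie below $3b$, where $p\le3Ab$ by Lemma 2. The weak $(1,1)$ maximal inequality shows that $\{\mu>t\}$ has length at most $CAb/t$ in this interval. Hence $\int_b^{2b}\mu^{2/3}\lesssim bA^{2/3}$. Summing over $b$, the second term contributes $O((A\varepsilon)^{2/3})$.

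By the $L^2$ maximal inequality the last term contributes at most $C(\varepsilon/s)^{1/2}(\int V)^{1/2}$. This is absorbed into the left side at the cost of $C\varepsilon/s$. ∎

The off-diagonal overlaps involve the two quantities
$$\Theta^{ab}_x=N^{-2}\,\mathbb E\,(M_x^b)^TW_x^{aa}M^b_x,\qquad a\ne b .$$
The observables $L^e$ control only one combination of the underlying fluctuations. The missing estimate comes from the fact that a running field resolves the uncertainty of $\omega$ along any direction fixed earlier.

**Lemma 5.** $\min\{\Theta_x^{12},\Theta_x^{21}\}\lesssim(A\varepsilon/x)^{2/3}+V_x+\varepsilon/x^2$.

*Proof.* Put $w=(A\varepsilon/x)^{1/3}$. If $p(x)\le4w$, apply (5) with trivial $\mathcal G$, noting that $\mathbb EM_x=0$.

Otherwise, let $j$ be the last level such that one of the fields has total length at least $w$ in the levels from $j$ up to that of $x$. Then $p(x_j)\ge p(x)-2w\ge p(x)/2$. By Lemma 2,
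$$p(x)\le2Ax_j.\tag{7}$$

We claim that there are an ordering $a\neq b$ and a moment in level $j$, with past $\mathcal G$, having two properties. First, field $a$ runs for at least $w/2$ between $\mathcal G$ and $\mathcal F_x$. Second, $z=\mathbb E[\omega^b|\mathcal G]$ satisfies $\mathbb E|M^b_x-z|^2\le5Nw$.

If both fields have length greater than $w$ in level $j$, take $\mathcal G$ from Lemma 3(iii). If not, take the beginning of level $j$. In that case we can choose $b$ with length at most $w$ in level $j$, in such a way that the other field runs for at least $w$ up to $x$. In both cases the later levels add less than $Nw$ to $\mathbb E|M^b_x-z|^2$, by Lemma 3(i) and the choice of $j$. This proves the claim.

Follow $\chi=\mathbb E\,z^TK^{aa}z$ from $\mathcal G$ onwards. By (1) it never increases. While field $a$ runs,
$$\frac{d\chi}{dr}\le-x_jc\,\mathbb E|K^{aa}z|^2\le-\frac{x_jc\,\chi^2}{\mathbb E|z|^2}\le-\frac{c\,\chi^2}{2AN},$$
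where the last step uses $\mathbb E|z|^2\le Np(x)$ and (7). Integrating over a length $w/2$ gives $\chi\le4AN/(cw)$ at $\mathcal F_x$, whatever the initial value. By (1),
$$N^{-2}\,\mathbb E\,z^TW^{aa}_xz\le\frac{4A\varepsilon}{xw}.$$
Applying (5) to $\zeta=M_x^b-z$, we obtain
$$\Theta_x^{ab}\lesssim\frac{A\varepsilon}{xw}+\sqrt{\frac{A\varepsilon w}x}+\frac{\sqrt{\varepsilon V_x}}x .$$
The choice of $w$ gives the result. ∎

*Proof of the Proposition.* Write the two copies in $R_x$ as $M+\phi$ and $M+\phi'$, with $M=M_x$. Then
$$NR_{ab}=M^a\cdot M^b+\phi^a\cdot M^b+M^a\cdot\phi'^b+\phi^a\cdot\phi'^b .$$
The four terms are uncorrelated, and $\mathbb ER_x=Q_x$. The last term contributes $O(\varepsilon/x^2)$ to the variance of $R_{ab}$, by Lemma 3(ii). For $a=b$ the other three contribute at most $4V_x$.

For $a\ne b$, note that
$$\frac1N\big(M^1\cdot M^2+\phi^1\cdot M^2+\phi^2\cdot M^1\big)$$
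is a fixed linear combination of the three $L^e_x$ and has mean zero. Hence $M^1\cdot M^2/N$ and $(\phi^1\cdot M^2+\phi^2\cdot M^1)/N$, which are uncorrelated, both have second moment $O(V_x)$. Lemma 5 bounds one of the two summands in the latter expression, and therefore both. With Lemma 4 we arrive at
$$\int_s^1\mathbb E|R_x-Q_x|^2dx\lesssim(A\varepsilon)^{2/3}+\varepsilon s^{-1}\ln N\lesssim\frac{Y^{2/15}}{N^{2/3}c^{4/5}}+\frac{\ln N}{Ncs}.$$

Insert this in (2) and integrate over $c$, using the trivial bound for $c<1/N$. Together with Lemma 1 this gives
$$2Np_*-\Psi_q(s)\lesssim N^{1/3}Y^{2/15}+N^{2/15}\ln^2N .$$
Thus $Y\lesssim Y^{2/15}$, and $Y\le C$. ∎

*Proof of Theorem 1.* The function $\ln Z_q$ is convex in $g$. Chen's theorem [20] states that $\lambda^{-1}\ln\mathbb Ee^{\lambda f(g)}$ is convex in $\lambda\in\mathbb R$ for such a function $f$. So $\Psi_q$ is convex, with $\Psi_q(0)=\mathbb E\ln Z_q$.

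Since $Z_q\le Z^2$, (P2) and (P3) give $\Psi_q(2s)\le2Np_*+CN^{1/3}$. With the Proposition, $\Psi_q'(s)\le CN^{1/3}/s=CN^{7/15}$. Convexity now yields
$$\big|\mathbb E\ln Z_q-2Np_*\big|\le CN^{1/3},\qquad\ln\mathbb E\,e^{\lambda(\ln Z_q-\mathbb E\ln Z_q)}\le C\lambda^2N^{7/15}\quad(\lambda\le s).\tag{8}$$
Apply Markov's inequality to $Z_q^{-s}$, using (8), and to $Z^{2s}$, using (P2) and (P3). Since $sN^{1/3}=s^2N^{7/15}=N^{1/5}$, a union bound over $q\in I_N$ gives the estimate for $D$.

To pass to the Markov chain, define the depth of the deepest valley,
$$B=\max_{q'\le q\le q''\ {\rm in}\ I_N}\ \ln\frac{\min\{Z_{q'},Z_{q''}\}}{Z_q}\ \le\ D .$$
Let $\pi$ be the stationary law of the restricted chain. The edge between two neighbours has conductance equal to half the smaller of their weights. Since $\pi(q')\pi(q'')\le e^B\pi(q)$ whenever $q'\le q\le q''$, summing along paths gives $(1-\lambda_1)^{-1}\le CN^3e^B$. Testing with the indicator of one side of the deepest valley gives $(1-\lambda_1)^{-1}\ge e^B/2$. Therefore
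$$|F_B-B|\le C\ln N.\tag{9}$$

In the unrestricted chain, the commute time between two points is the sum of the inverse conductances of the edges between them. For points of $I_N$ this sum is at most $2Ne^D$. ∎

The same estimates restrict the distribution of the barrier over the samples.

**Theorem 2.** *There are deterministic numbers $0\le b_N\le CN^{1/3}$ such that, for all $z\ge0$,*
$$\mathbb P\big(|F_B-b_N|\ge z+C\ln N\big)\le CN\exp\Big[-\gamma\min\big\{z^2N^{-7/15},\,zN^{-2/15}\big\}\Big].$$

*Proof.* Let $b_N$ be the value of $B$ obtained by replacing every $\ln Z_q$ by its mean. Then $|B-b_N|\le2\max_{q\in I_N}|\ln Z_q-\mathbb E\ln Z_q|$. Now use (8), a union bound and (9). ∎

Thus $F_B$ fluctuates by $O(N^{7/30}\sqrt{\ln N})$. If its mean grows with any exponent $\alpha>7/30$, and in particular with $\alpha=1/3$, then $F_B/\mathbb EF_B\to1$ in probability. The Fréchet fits of ref. [4] have a scale parameter growing like $N^{0.25}$. Since $7/30<1/4$, they cannot be the asymptotic law of the barriers inside $I_N$.

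In summary, at every temperature in the glassy phase the overlap barriers inside the support of the Parisi measure are at most of order $N^{1/3}$. This proves the upper half of the scaling law that was observed numerically. Two limitations should be stated. First, we prove no matching lower bound; by Theorem 2, such a bound would make the barrier self-averaging. Second, the chain in ref. [4] runs over all of $[-1,1]$. Theorem 1 bounds every valley of that chain whose floor lies in $[-q_*,q_*]$, as well as its tunnelling time across this interval. It does not exclude deeper valleys in the tails $|q|>q_*$, where the Parisi measure has no weight.
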